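# A short proof of the existence of global Kolmogorov tori in the planetary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pinzari's theorem that, for suitably spaced planets with polynomially small masses, Lagrangian Diophantine tori of dimension $3n-2$ have density tending to one, and approach tori of the planar problem as the inclinations vanish. The proof uses one averaging lemma, one system with one degree of freedom, and a homogeneity argument in place of a torsion computation. It needs no restriction on eccentricities or inclinations.

## 1. Introduction

A sun of mass $m_0$ and $n\ge2$ planets of masses $\mu m_j$ have the heliocentric Hamiltonian
$$
H_K+\mu f=\sum_j\Big(\frac{|y_j|^2}{2\bar m_j}-\frac{\bar m_jM_j}{|x_j|}\Big)+\mu\sum_{i<j}\Big(\frac{y_i\cdot y_j}{m_0}-\frac{m_im_j}{|x_i-x_j|}\Big),
$$
where $M_j=m_0+\mu m_j$ and $\bar m_j=m_0m_j/M_j$. Fixing the length of the total angular momentum and dividing by rotations leaves $3n-2$ degrees of freedom in space and $2n-1$ in the plane. A *Kolmogorov torus* is an analytic invariant Lagrangian torus on which the flow is analytically conjugate to a Diophantine linear flow.

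### Previous results

Near circular coplanar motions, invariant tori fill a set of positive measure. This is due to Arnold [1], Robutel [20], Herman and Féjoz [6], and Chierchia and Pinzari [2].

Pinzari [15, Theorem 2.1] announced the following global theorem. Suppose that the semi-major axes are suitably spaced, with largest ratio $\alpha$, and that $\mu$ is smaller than a power of $\alpha$. Then Kolmogorov tori have density tending to one in a fixed range of eccentricities and inclinations. As the mutual inclinations tend to zero, they approach Kolmogorov tori of the planar problem.

The detailed construction is in the memoir [16]. Its Theorem A allows eccentricities in compact subintervals of $(0,0.6627\ldots)$ and gives density at least $1-|\log\alpha|^p\sqrt\alpha$. I know of no other proof for general $n$. For $n=2$, see also Pinzari [14] and Zhao's global study [22].

### The theorem

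Fix the masses $m_j$, numbers $0<a_-<a_+$ and $0<\varepsilon\le2$, and exponents
$$b_1=0,\qquad b_2=1,\qquad b_{j+1}\ge2b_j .$$
Put $A_j=\alpha^{-b_j}$ and $\Lambda_j^\pm=m_j\sqrt{m_0a_\pm}$. Let the total angular momentum have length $G\sqrt{A_n}$, where $G$ ranges over a compact subset of the interval $\big(\max\{0,(1-\varepsilon)\Lambda_n^-\},\Lambda_n^+\big)$.

Let $a_j,e_j$ be the osculating semi-major axes and eccentricities. Let $\iota_j$ be the mutual inclination of orbits $j$ and $j+1$, with $\iota_n=0$. Define a region $\mathcal F$ of the reduced phase space by
$$
a_-<a_j/A_j<a_+,\qquad 1-\sqrt{1-e_j^2}\,\cos\iota_j<\varepsilon\qquad(1\le j\le n).\tag{1}
$$
Let $\mathcal F_{\rm pl}$ be its planar part, where all $\iota_j=0$. Densities refer to the Liouville measures of $\mathcal F$ and $\mathcal F_{\rm pl}$.

**Theorem 1.** *For small $\alpha$ and every $0<\mu\le\alpha^{6b_n}$, there is a family of $(3n-2)$-dimensional Kolmogorov tori in $\mathcal F$ with the following properties.*

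1. *Its density in $\mathcal F$ tends to one as $\alpha\to0$, uniformly in $\mu$ and $G$.*
2. *For fixed $\alpha,\mu,G$, every sequence of these tori along which the largest mutual inclination tends to zero has a subsequence converging, in the Hausdorff metric, to a $(2n-1)$-dimensional Kolmogorov torus of the planar problem.*
3. *The density of these limit tori in $\mathcal F_{\rm pl}$ also tends to one, uniformly in $\mu$ and $G$.*

The largest ratio $a_j/a_{j+1}$ is of order $\alpha$. For small $\varepsilon$, the region $\mathcal F$ is a fixed neighbourhood of the circular coplanar motions, and parts 1 and 2 are the theorem of [15]. For $\varepsilon=2$, eccentricities and inclinations are unrestricted.

### What is new

The proof in [15, 16] constructs the perihelia reduction and its domain of holomorphy. It then integrates $n-1$ secular systems in succession and builds a multi-scale normal form. Finally it applies a separate KAM theorem, which requires bounds on the Hessian and its inverse. We make three simplifications.

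* We choose a spacing for which only the innermost pair has to be integrated. The other pairs are simply averaged.
* We add the interactions one at a time *during* an ordinary KAM iteration. This iteration gives the secular normal form, the spatial tori and their planar limits together.
* We compute no Hessian. Apart from one pair, the leading frequencies have different homogeneities, so they are linearly independent.

The unrestricted range of eccentricities and inclinations, and part 3, go beyond the statements quoted above. We do not recover the explicit rate of [16], which is not part of the theorem in [15]. Our ratios $a_j/a_{j+1}$ decrease outwards. Those of [16] decrease inwards, although the opposite choice is mentioned there as possible.

Several ingredients are borrowed:

* The coordinates are a form of Deprit's [4], regularized in the spirit of [2].
* The integrable system is that of Lidov [12] and Kozai [11]; see also Harrington [9].
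* The ordering of secular time scales appears for three planets in [3]. The absence of low-order mean-motion resonances is used in [10, 22].
* The iteration follows Arnold [1], with frequencies extended as in [17, 6] and Cartesian variables as in [5]. Adding degrees of freedom successively is familiar from infinite-dimensional KAM theory [7, 18].
* The nondegeneracy condition is that of Pyartli [19] and Rüssmann [21]. Conditions of this type are used with several scales in [8].

Beyond textbook facts, such as Delaunay's coordinates and the Liouville–Arnold theorem, everything is proved below.

Throughout, $C$ and $c$ denote positive constants independent of $\alpha$ and $\mu$. We write $x\gg y$ if $x\ge\alpha^{-c}y$.

## 2. A KAM theorem

### Setting

Consider $d$ degrees of freedom, each of one of two kinds.

* A *rotator* has coordinates $(I_i,\theta_i)\in\mathbb R\times\mathbb T$.
* An *oscillator* has complex coordinates $(u_i,v_i)$, with $v_i=\bar u_i$ at real points. We put $I_i=u_iv_i$ and $\theta_i=\arg u_i$. The origin is allowed.

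The symplectic form is $\sum L_i\,dI_i\wedge d\theta_i$, with weights $L_i\ge1$. A Hamiltonian $h(I)$ thus has frequencies $\omega_i=L_i^{-1}\partial_{I_i}h$. The torus $\mathbb T^d$ acts by translating the angles, and we write the action as $t\cdot z$.

Fix $R>0$ and a compact box $P$ of actions whose oscillator sides are $[0,R^2/2]$. For compact $X\subset P$, $0<s\le1$ and $0<\rho\le R^2/2$, define a complex domain $U(X,s,\rho)$ by
$$
\operatorname{dist}(I,X)<\rho,\qquad|\operatorname{Im}\theta_i|<s\ \text{ for rotators},\qquad|u_i|,|v_i|<Re^s\ \text{ for oscillators}.
$$
Functions are holomorphic and real at real points, and $\|\cdot\|$ is the supremum norm. Decreasing $s$ by $\sigma$ and $\rho$ by $\rho'$ leaves a margin $c\min(\sigma,\rho')$ for Cauchy estimates.

The *harmonics* of $g$ are
$$g_k(z)=(2\pi)^{-d}\int_{\mathbb T^d}g(t\cdot z)e^{-\mathrm ik\cdot t}\,dt .$$
Shifting the contour gives $|g_k|\le e^{-\sigma|k|}\|g\|$ on $U(X,s-\sigma,\rho)$, where $|k|=\sum|k_i|$.

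The average $[g]=g_0$ is constant on the fibres of $I$, which are products of cylinders, annuli and pairs of crossing discs. Evaluating it on the section $\theta_i=0$, $(u_i,v_i)=(R,I_i/R)$ shows that it is a holomorphic function of $I$ on the complex $\rho$-neighbourhood of $X$.

**Lemma 2 (averaging).** *Given $a>0$, there is $C=C(a,d,R)$ with the following property. Let $K\ge2$, $K^{-a}\le\sigma<s$ and $\rho\ge K^{-a}$. Let $h(I)$ and $g$ be defined on $U=U(X,s,\rho)$. Suppose that $|k\cdot\omega|\ge\Delta>0$ on $U$ whenever $|k|\le K$ and $g_k\not\equiv0$, and that $\eta:=K^C\|g\|/\Delta\le1$.*

*Then there is a real-analytic symplectic map $\phi:U(X,s-\sigma,\rho/2)\to U$ such that, for every bounded $F$ on $U$,*
$$
\|\phi-\mathrm{id}\|\le\eta,\qquad\|F\circ\phi-F\|\le\eta\|F\|,\qquad
\|(h+g)\circ\phi-h\|\le\big(\eta+K^Ce^{-\sigma K/4}\big)\|g\|.
$$
*The map $\phi$ commutes with every element of $\mathbb T^d$ that preserves $g$. It involves only the degrees of freedom on which $h$ or $g$ depends.*

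*Proof.* Let $g^\le=\sum_{|k|\le K}g_k$ and $\chi=\sum_{|k|\le K}g_k/(\mathrm ik\cdot\omega)$, omitting vanishing harmonics. On $U(X,s-\sigma/2,3\rho/4)$, Cauchy's estimate bounds the vector field of $\chi$ by $K^{C'}\|g\|/\Delta$ and the gradient of $F$ by $K^{C'}\|F\|$. For large $C$, the flow $\phi^t$ of $\chi$, started in the smaller domain, stays in this one for $0\le t\le1$. The first two bounds follow for $\phi=\phi^1$.

The derivative of $h$ along this flow is $-g^\le$. Hence
$$
(h+g)\circ\phi-h=(g-g^\le)\circ\phi+\int_0^1\big(g^\le\circ\phi-g^\le\circ\phi^t\big)\,dt .
$$
The decay of the harmonics bounds the first term, and the same Cauchy estimates bound the second. The last assertions follow from the formula for $\chi$. ∎

### Hierarchical Hamiltonians

Let $H=H_0+\dots+H_q$ be defined on a fixed domain $U_*=U(P,s,\rho_*)$. The terms and the weights may depend on $\alpha$ and on other parameters. The following data are fixed:

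* a partition of $\{1,\dots,d\}$ into blocks $B_0,\dots,B_q$, some possibly empty;
* lattices $\mathcal L_1\subset\dots\subset\mathcal L_q\subset\mathbb Z^d$;
* exponents $0<p_1<\dots<p_q$, defining sizes $E_l=\alpha^{p_l}$.

Each degree of freedom has a *frequency scale* $\lambda_i$. For $i\in B_0$ it is a given number $\lambda_i\ge1$. For $i\in B_l$ with $l\ge1$, it is $\lambda_i=E_l/L_i$. Define the normalized leading frequencies by
$$w_i=(L_i\lambda_i)^{-1}\partial_{I_i}[H_l]\qquad(i\in B_l),$$
and write $|\lambda k|=\sum\lambda_i|k_i|$. We assume:

* **(H1)** $H_0$ depends only on the actions in $B_0$, and $\|w_i\|=O(1)$ for $i\in B_0$.
* **(H2)** For $l\ge1$, the term $H_l$ is $O(E_l)$, depends only on the degrees of freedom in $B_0\cup\dots\cup B_l$, and has its harmonics in $\mathcal L_l$.
* **(H3)** Every nonzero $k\in\mathcal L_l$ has an entry $k_i\ne0$ with $\lambda_i\gg E_l$.

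Thus every nonconstant harmonic of $H_l$ contains an angle that turns fast compared with the size of $H_l$.

**Theorem 3.** *Fix $r\in\mathbb N$ and $\tau>0$, and put $\gamma=1/|\log\alpha|$. For small $\alpha$ there is a map $w^*:P\to\mathbb R^d$, with $\|w^*-w\|_{C^r}=o(1)$, for which the following holds. Put $\omega^*_i=\lambda_iw_i^*$ and*
$$
\Xi=\{\xi\in P:\ |k\cdot\omega^*(\xi)|\ge\gamma|k|^{-\tau}|\lambda k|\ \text{ for all }k\ne0\}.
$$
*Let $Y$ be the union of the real tori $T_\xi=\{I=\xi\}$ with $\xi\in\Xi$. There is a map $\Phi$ from $Y$ to the real phase space such that:*

* *$\Phi-\mathrm{id}$ has supremum norm and Lipschitz constant $o(1)$;*
* *$\Phi$ embeds each $T_\xi$ analytically as an isotropic invariant torus of $H$, conjugating the flow $z\mapsto(t\omega^*(\xi))\cdot z$ to that of $H$;*
* *$\Phi$ commutes with every element of $\mathbb T^d$ that preserves all the $H_l$.*

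*The estimates are uniform in the weights and in the scales $\lambda_i$, $i\in B_0$.*

*Proof.* **Parameters.** Choose $\kappa\in(0,1/3)$ so small that $p_{l+1}>(1+\kappa)p_l$ and that (H3) gives $\lambda_i\ge E_l^{1-3\kappa}$. Put
$$
\delta_0=E_1,\quad\delta_{m+1}=\delta_m^{1+\kappa},\quad K_m=4^m\log^2\alpha,\quad\rho_m=K_m^{-\tau-2},\quad s_m=\tfrac s2(1+2^{-m}).
$$
For any fixed $C,c>0$ and small $\alpha$, we have for all $m$
$$
K_m^C\le\delta_m^{-c},\qquad e^{-(s_m-s_{m+1})K_m/4}\le\delta_m,\qquad\sum_{m'\ge m}\delta_{m'}^c\le2\delta_m^c.\tag{2}
$$

Say that $H_l$ *enters at step $m$* if $\delta_{m+1}<E_l\le\delta_m$. At most one term enters at each step. Let $H_{l(m)}$ be the last term to enter at or before step $m$. Call $i$ *active at step $m$* if it belongs to $B_0$ or to the block of a term that entered before step $m$.

**Induction hypothesis.** We construct decreasing compact sets $X_m\subset P$, domains $U_m=U(X_m,s_m,\rho_m)$, and symplectic maps $\Phi_m=\phi_0\circ\dots\circ\phi_{m-1}:U_m\to U_0$ such that
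$$(H_0+\dots+H_{l(m)})\circ\Phi_m=h_m(I)+f_m.\tag{3}$$
Here $f_m=\tilde f_m+H_l\circ\Phi_m$ if $H_l$ enters at step $m$, and $f_m=\tilde f_m$ if no term enters. We require that:

* $\|\tilde f_m\|\le\delta_m$, so that $\|f_m\|\le C\delta_m$;
* $h_m$, $\tilde f_m$ and $\Phi_m$ involve only active degrees of freedom;
* the subgroup of $\mathbb T^d$ annihilating $\mathcal L_{l(m)}$ commutes with $\Phi_m$.

By (3), the last condition puts the harmonics of $f_m$ in $\mathcal L_{l(m)}$. We start with $X_0=P$, $h_0=H_0$, $\tilde f_0=0$, and always take $h_{m+1}=h_m+[f_m]$.

Let $\omega^m$ be the frequency vector of $h_m$. Put $w^m_i=\omega^m_i/\lambda_i$ for active $i$, and $w_i^m=w_i$ otherwise. Thus $w^0=w$. We also prove inductively that, for a fixed $c>0$,
$$
|w^{m+1}-w^m|\le\delta_m^c\quad\text{on the complex }\rho_m/2\text{-neighbourhood of }X_m.\tag{4}
$$

**The step.** Let $k'$ be $k$ with its inactive entries replaced by zero, so that $k\cdot\omega^m=\sum\lambda_ik_i'w_i^m$. Define
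$$
X_{m+1}=\{\xi\in X_m:\ |k\cdot\omega^m(\xi)|\ge K_m^{-\tau-1}|\lambda k'|\ \text{ for }|k|\le K_m\}.
$$
By the earlier cases of (4) and Cauchy's estimate, the derivative of $w^m$ is $O(1)$ on the $\rho_m$-neighbourhood of $X_m$. Therefore $|k\cdot\omega^m|\ge\rho_m|\lambda k'|$ on $U(X_{m+1},s_m,2\rho_{m+1})$ for $|k|\le K_m$.

Let $0\ne k\in\mathcal L_{l(m)}$. The index $i$ supplied by (H3) has $\lambda_i>E_{l(m)}$. It thus lies in a block preceding $B_{l(m)}$ and is active. Consequently
$$|\lambda k'|\ge E_{l(m)}^{1-3\kappa}\ge\delta_{m+1}^{1-3\kappa}\ge\delta_m^{1-2\kappa}.$$

Apply Lemma 2 on this domain to $h_m$ and $g=f_m-[f_m]$, with $\Delta=\rho_m\delta_m^{1-2\kappa}$. It gives $\phi_m:U_{m+1}\to U_m$ with $\eta_m\le K_m^C\delta_m^{2\kappa}\le\delta_m^\kappa$. By the lemma and (2), the remainder $\tilde f_{m+1}=(h_m+f_m)\circ\phi_m-h_{m+1}$ satisfies
$$\|\tilde f_{m+1}\|\le K_m^C(\delta_m^{2\kappa}+\delta_m)\delta_m\le\delta_{m+1}.$$
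The conditions on dependence and symmetry persist by the last assertions of the lemma. Its first two estimates also give, inductively,
$$
\|\Phi_{m+1}-\Phi_m\|\le2\delta_m^\kappa,\qquad\|F\circ\Phi_m-F\|\le2\delta_0^\kappa\|F\|\quad\text{for $F$ bounded on }U_0.\tag{5}
$$
For the first bound, use $F=\Phi_m-\mathrm{id}$ in the lemma. For the second, telescope.

**Proof of (4).** If $i$ is already active, its increment is at most $C\delta_m/(\rho_mL_i\lambda_i)$. For $i\in B_0$ we have $L_i\lambda_i\ge1$. Otherwise $L_i\lambda_i=E_l$, where $H_l$ entered at a step $m_l<m$. The strict inequality $E_l>\delta_{m_l+1}$ is between fixed powers of $\alpha$. So, for small fixed $c$,
$$E_l\ge\delta_{m_l+1}^{1-2c}\ge\delta_m^{1-2c}.$$
In both cases (2) gives (4).

If $i\in B_l$ and $H_l$ enters at step $m$, then $h_m$ and $\tilde f_m$ do not involve $i$. The increment is therefore $E_l^{-1}\partial_{I_i}[H_l\circ\Phi_m-H_l]$, which is $O(\delta_0^\kappa/\rho_m)$ by (5). This occurs for finitely many $m$, independent of $\alpha$, so (4) again holds for small fixed $c$. All other increments vanish.

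**The limit.** Choose smooth cutoffs $0\le\zeta_m\le1$, equal to one on $X_m$, supported in its $\rho_m/4$-neighbourhood, and with $C^r$ norm $O(\rho_m^{-r})$. Put
$$w^*=w+\sum_m\zeta_m\,(w^{m+1}-w^m).$$
By (2) and (4), $\|w^*-w\|_{C^r}=o(1)$, and $|w^*-w^m|\le2\delta_m^c$ on $X_m$. Since $\gamma K_m^{-\tau}-2\delta_m^c\ge K_m^{-\tau-1}$, the inequality defining $\Xi$, applied to $k'$, shows inductively that $\Xi\subset X_m$ for every $m$.

By (5), the maps $\Phi_m$ converge on $Y$ to a map $\Phi$. The domain $U_{m+1}$ contains a complex ball of radius $c\rho_{m+1}$ about each point of $Y$. So $\Phi_{m+1}-\Phi_m$ has Lipschitz constant $O(\delta_m^\kappa/\rho_{m+1})$ on $Y$: use Cauchy's estimate for nearby points and (5) for the others. The same bound holds for its derivative at points of $Y$. These bounds have sum $o(1)$.

For $z\in Y$, the maps $t\mapsto\Phi_m(t\cdot z)$ converge uniformly on $|\operatorname{Im}t|<s/2$. Thus $\Phi$ is analytic on each $T_\xi$. It is an embedding because it is bi-Lipschitz, and it is isotropic because each $\Phi_m$ is symplectic.

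For large $m$, equation (3) reads $H\circ\Phi_m=h_m+f_m$. On $Y$ we have $df_m\to0$ and $\omega^m\to\omega^*$. Passing to the limit in Hamilton's equations gives the conjugacy. The symmetries pass to the limit as well. ∎

### The measure of $\Xi$

Write $P=P'\times P''$, separating rotator and oscillator actions. The factor $P''$ is a point if there are no oscillators.

**Lemma 4.** *Suppose that, as $\alpha\to0$, $w$ converges with all derivatives to an analytic map $w^\circ$. Suppose that the $d$ components of $w^\circ(\cdot,0)$ are linearly independent functions on $P'$. Then, for suitable $r,\tau$ and small enough $R$,*
$$\operatorname{meas}\{\xi'\in P':(\xi',\xi'')\notin\Xi\}=o(1)\qquad\text{uniformly in }\xi''\in P''.$$

*Proof.* If $|F^{(j)}|\ge c$ on an interval, with $j\ge1$, then
$$\operatorname{meas}\{|F|<t\}\le C_j(t/c)^{1/j}.$$
This is clear for $j=1$. For the induction, normalize $c=1$, discard the interval where $|F^{(j-1)}|<t^{1/j}$, and apply the previous case to the at most two remaining intervals.

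Let $\sum|y_i|=1$. The analytic function $y\cdot w^\circ(\cdot,0)$ is not identically zero. At each point it therefore has a nonzero directional derivative of some order, possibly zero. By compactness in the point and in $y$, finitely many convex neighbourhoods and directions suffice, with orders at most some $r\ge1$ and a common lower bound.

These lower bounds persist for $y\cdot w^*(\cdot,\xi'')$ when $R$ and $\alpha$ are small. Fubini's theorem gives
$$\operatorname{meas}\{\xi':|y\cdot w^*(\xi',\xi'')|<t\}\le Ct^{1/r}\qquad(0<t\le1).$$
Take $y_i=\lambda_ik_i/|\lambda k|$, $t=\gamma|k|^{-\tau}$ and $\tau=r(d+1)$. The sum over $k$ is $O(\gamma^{1/r})$. ∎

## 3. Coordinates on the reduced space

Let $C_j=x_j\times y_j$ and $\beta_j=\sqrt{A_j/A_{j+1}}$. Define scaled actions by
$$
\sqrt{A_j}\,\Lambda_j=\bar m_j\sqrt{M_ja_j},\qquad\sqrt{A_j}\,\Gamma_j=|C_j|,\qquad\sqrt{A_j}\,S_j=|C_1+\dots+C_j|.
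$$
For $j<n$, define $D_j\ge0$ and $Z_j$ by
$$\beta_jD_j=\beta_jS_j+\Gamma_{j+1}-S_{j+1},\qquad Z_j=S_j-D_j.$$
Thus $S_n=G$, $\Gamma_1=S_1$ and $\Gamma_{j+1}=S_{j+1}-\beta_jZ_j$.

The vectors $C_1+\dots+C_j$ and $C_{j+1}$ form a triangle with their sum. Let $\vartheta_j$ and $\vartheta_j'$ be the angles they make with the sum. The half-angle formula gives
$$
\sin\frac{\vartheta_j}2=\sqrt{\frac{D_j(2\Gamma_{j+1}-\beta_jD_j)}{4S_jS_{j+1}}},\qquad
\sin\frac{\vartheta'_j}2=\beta_j\sqrt{\frac{D_j(2S_j-D_j)}{4\Gamma_{j+1}S_{j+1}}}.\tag{6}
$$
For the moment, exclude the null set where an orbit is circular or rectilinear, or a triangle is degenerate.

Let $O_j\in SO(3)$ be the frame with first axis towards the perihelion of planet $j$ and third axis along $C_j$. Write $R_x,R_z$ for rotations about the coordinate axes. Then $T(\psi,\vartheta)=R_z(\psi)R_x(\vartheta)R_z(-\psi)$ is the rotation by $\vartheta$ about the horizontal axis of longitude $\psi$.

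Put $N_1=O_1$. Obtain $N_{j+1}$ by turning $O_{j+1}$ about the normal to the $j$-th triangle until its third axis points along $C_1+\dots+C_{j+1}$. There are unique angles $\varphi_j,\psi_j$ such that
$$
O_{j+1}=N_{j+1}T(\psi_j,-\vartheta_j'),\qquad N_j=N_{j+1}T(\psi_j,\vartheta_j)R_z(\varphi_j).\tag{7}
$$
Dividing by rotations amounts to setting $N_n=\mathrm{Id}$. Let $\ell_j$ be the mean anomalies. Equations (6) and (7) recover the configuration from $(\Lambda_j,\ell_j)_{j\le n}$ and $(S_j,\varphi_j,D_j,\psi_j)_{j<n}$.

**Lemma 5.** *The reduced symplectic form is*
$$\sum_{j\le n}\sqrt{A_j}\,d\Lambda_j\wedge d\ell_j+\sum_{j<n}\sqrt{A_j}\,(dS_j\wedge d\varphi_j-dD_j\wedge d\psi_j).$$

*Proof.* Let $\varpi(O)$ be the vector-valued one-form corresponding to the skew matrix $O^{-1}dO$, and let $\varpi_z$ be its third component. Then
$$\varpi(NT)=T^{-1}\varpi(N)+\varpi(T),\qquad\varpi_z\big(R_z(\psi)R_x(\vartheta)R_z(g)\big)=dg+\cos\vartheta\,d\psi.$$
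The canonicity of Delaunay's coordinates says that $dy_j\wedge dx_j=\sqrt{A_j}\,d\big(\Lambda_jd\ell_j+\Gamma_j\varpi_z(O_j)\big)$.

In the frame $N_{j+1}$, the $j$-th triangle reads
$$\beta_jS_j\,T(\psi_j,\vartheta_j)\mathbf e_z+\Gamma_{j+1}T(\psi_j,-\vartheta_j')\mathbf e_z=S_{j+1}\mathbf e_z.$$
Using this identity and its vertical component, we obtain from (7)
$$
\beta_jS_j\varpi_z(N_j)+\Gamma_{j+1}\varpi_z(O_{j+1})=S_{j+1}\varpi_z(N_{j+1})+\beta_j(S_jd\varphi_j-D_jd\psi_j).
$$
Multiply by $\sqrt{A_{j+1}}$ and sum over $j$. The sum telescopes, and $\varpi(N_n)=0$. ∎

We need four properties of these coordinates.

**Analyticity.** Regard the $\beta_j$ as independent parameters. On the set $0<S_j<\Lambda_j$, $0<D_j<2S_j$, the vectors $x_j/A_j$ and $\sqrt{A_j}\,y_j$ are jointly real-analytic in the coordinates and in $(\beta,\mu,G)$, near $\beta=\mu=0$. This follows from (6), (7) and the implicit function theorem for Kepler's equation. Near any compact set they therefore extend to a fixed complex neighbourhood, with uniform bounds.

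**Planar configurations.** By (6), $\vartheta_je^{-\mathrm i\psi_j}$ and $\vartheta_j'e^{-\mathrm i\psi_j}$ are analytic multiples of $u_j=\sqrt{D_j}\,e^{-\mathrm i\psi_j}$. So the coordinates, their analyticity and Lemma 5 extend to $D=0$ if the pairs $(D_j,-\psi_j)$ are treated as oscillators. The set $D=0$ consists of the planar configurations with all $\iota_j=0$.

Conjugation by $\operatorname{diag}(1,1,-1)$ replaces $T(\psi,\vartheta)$ by $T(\psi+\pi,\vartheta)$. Hence reflection in the horizontal plane acts by changing the sign of every oscillator.

**Nesting.** By (7), the ellipses $1,\dots,j+1$, viewed in the frame $N_{j+1}$, depend only on $\Lambda$, $S_{j+1}$ and $(S_i,\varphi_i,D_i,\psi_i)_{i\le j}$. Adding $t$ to both $\varphi_j$ and $\psi_j$ rotates the first $j$ ellipses and the vector $C_{j+1}$ by $R_z(t)$ in this frame.

**The limit $\beta=0$.** Here $O_j=N_j$, and
$$\sqrt{1-e_j^2}=S_j/\Lambda_j,\qquad\cos\iota_j=Z_j/S_j,\tag{8}$$
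where $Z_n:=S_n$. The angle $g_j=\varphi_j-\psi_j$ is the argument of perihelion of orbit $j$ relative to the plane of orbit $j+1$.

## 4. The quadrupole

Write $\langle\cdot\rangle$ for the average over the mean anomalies. Consider a Kepler ellipse with unit normal $\mathbf n$, and let $X_1,X_2$ be the components of $x$ along its major and minor axes. Integration in the eccentric or true anomaly gives
$$
\langle y\rangle=0,\qquad\Big\langle\frac1{|x|}\Big\rangle=\frac1a,\qquad\Big\langle\frac x{|x|^3}\Big\rangle=0,\qquad
\Big\langle\frac{xx^T}{|x|^5}\Big\rangle=\frac{\mathrm{Id}-\mathbf n\mathbf n^T}{2a^3(1-e^2)^{3/2}},
$$
$$
\langle X_1^2\rangle=\tfrac12a^2(1+4e^2),\qquad\langle X_2^2\rangle=\tfrac12a^2(1-e^2),\qquad\langle X_1X_2\rangle=0.
$$
Hence $\langle f\rangle=-\sum_{i<j}m_im_j/a_j+\sum_{j<n}V_j$, where
$$V_j=-\sum_{i\le j}m_im_{j+1}\Big\langle\frac1{|x_i-x_{j+1}|}-\frac1{|x_{j+1}|}\Big\rangle .$$
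Expand each summand in powers of $x_i$. The linear term has zero average. The quadratic term for $i=j$ is
$$
Q_j=m_jm_{j+1}\frac{\langle3(x_j\cdot\mathbf n_{j+1})^2-|x_j|^2\rangle}{4a_{j+1}^3(1-e_{j+1}^2)^{3/2}}.
$$
It has size $q_j:=A_j^2/A_{j+1}^3$. By the nesting property, it depends on $\varphi_j,\psi_j$ only through $g_j$.

Relative to $q_j$, the other terms of $V_j$ are $O(A_j/A_{j+1})$ or $O(A_{j-1}^2/A_j^2)$. Our spacing therefore gives, on the complex neighbourhoods above,
$$V_1-Q_1=O(\alpha^4),\qquad V_j-Q_j=O(q_j/A_j)\quad(j\ge2).\tag{9}$$

At $\beta=0$ we have $x_j\cdot\mathbf n_{j+1}=\sin\iota_j\,(X_1\sin g_j+X_2\cos g_j)$. By (8), the value of $Q_j/q_j$ at $\beta=\mu=0$ is therefore
$$Q_j^\circ=c_j\,\frac{\mathcal K(\Lambda_j,S_j,Z_j,g_j)}{\Lambda_{j+1}^3S_{j+1}^3}.\tag{10}$$
Here $c_j>0$ depends only on the masses and, with $x=S^2/\Lambda^2$ and $h=Z/\Lambda$,
$$
\mathcal K=\Lambda^4(1-3h^2+3W),\qquad W=(1-x)\Big(5\big(1-\tfrac{h^2}x\big)\sin^2g-2\Big).
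$$
This is the Lidov–Kozai Hamiltonian. Its mean over $g$ is
$$\tfrac12\Lambda^4\,(5-3S^2/\Lambda^2)(1-3Z^2/S^2).\tag{11}$$

Consider $\mathcal K$ on the space $0<S<\Lambda$, $0\le D<2S$, with the form $d\Lambda\wedge d\ell+dS\wedge d\varphi-dD\wedge d\psi$. Since
$$S\,d\varphi-D\,d\psi=Z\,d\psi+S\,dg=Z\,d\varphi+D\,dg,$$
it is a system with one degree of freedom and conserved parameters $\Lambda,Z$.

**Lemma 6.** *Almost every point, and every point with $D=0$, lies on a torus near which there are analytic symplectic coordinates with actions $(\Lambda,Z,J)$ such that $\mathcal K=\mathcal K(\Lambda,Z,J)$. This function is homogeneous of degree four. Moreover:*

*(a) In the first case all three degrees of freedom are rotators. The functions $\partial_Z\mathcal K$ and $\partial_J\mathcal K$ are linearly independent on every open set of actions.*

*(b) In the second case $J$ is the action of an oscillator, and the coordinate change commutes with changing the sign of the oscillator. The two functions are linearly independent on every open subset of $\{J=0\}=\{D=0\}$.*

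*Proof.* In both cases $J$ will be the usual action integral over a level curve of $W$. It is homogeneous of degree one in $(\Lambda,S,D)$, which gives the homogeneity of $\mathcal K$. We set $\Lambda=1$ in the computations.

(a) Fix $0<|h|<1$ and consider the level $W=W_0$ in the cylinder $h^2<x<1$, $g\in\mathbb T$. On this cylinder $W>-2(1-h^2)$.

If $W_0<0$, then for each $g$ the polynomial $x(W-W_0)$ has degree at most two in $x$. It is negative at $h^2$ and positive at $1$, so it has exactly one root between them, which is simple. The level is thus a regular graph over $g$.

For $W_0>0$, note that $W$ increases with $\sin^2g$, from a negative value to $M(x)=(1-x)(3-5h^2/x)$. The function $M$ is strictly concave, and is positive somewhere in $(h^2,1)$ exactly when $5h^2<3$. For $0<W_0<\max M$, the level consists of two regular ovals around $g=\pm\pi/2$.

Up to a null set, there are thus three connected families of regular curves for each sign of $h$, parametrized by $(h,W_0)$. The Liouville–Arnold theorem gives the coordinates. The frequency $|\partial_J\mathcal K|$ is $2\pi$ divided by the period of the curve. The frequency $\partial_Z\mathcal K$ is the time average of
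$$\dot\psi=-6h\big(1+5(1-x)x^{-1}\sin^2g\big),$$
so $|\partial_Z\mathcal K|\ge6|h|$.

In any of the families, fix $h$ with $5h^2<3$ and let $W_0\to0$. The curve contains a point with $x\to5h^2/3$, at $g=\pm\pi/2$. It also contains a point with $x\to1$, at $g=0$ for graphs and at $g=\pm\pi/2$ for ovals. Since $|\dot x|=2S|\partial_g\mathcal K|\le C(1-x)$, the period tends to infinity.

So the analytic function $\partial_J\mathcal K/\partial_Z\mathcal K$ never vanishes on the family, but tends to zero along a path. It is therefore constant on no open set.

(b) Here $0<h<1$. Use the variable $z=\sqrt{2D}\,e^{\mathrm ig}=\sqrt2\,e^{\mathrm i\varphi}u\in\mathbb C\simeq\mathbb R^2$, with $\Lambda,Z$ as parameters. The function $W$ is real-analytic and even in $z$, and
$$W=-2(1-h^2)+D\Big(4h\cos^2g+\frac{10-6h^2}h\sin^2g\Big)+O(D^2).\tag{12}$$
Taylor's formula gives $W-W|_{z=0}=\frac12z^T\mathsf M(z)z$, with $\mathsf M$ analytic, even, symmetric and positive definite near zero. Put $X=\mathsf M(z)^{1/2}z=\sqrt{2\varrho}\,e^{\mathrm i\theta}$. Then $W=W|_{z=0}+\varrho$, and the area form is $a(X)\,d\varrho\wedge d\theta$ with $a>0$ analytic and even.

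Let $\bar a(\varrho)$ be the mean of $a$ over $\theta$, and set
$$
b(X)=\frac1{2\pi}\int_0^{2\pi}t\,(a-\bar a)(e^{\mathrm it}X)\,dt,\qquad J=\int_0^\varrho\bar a,\qquad z'=\sqrt{J/\varrho}\;e^{\mathrm ib/\bar a}X.
$$
Since $\partial_\theta b=a-\bar a$, the map $z\mapsto z'$ preserves area. It is analytic and odd, and $J=|z'|^2/2$.

Restoring the parameters, we get $z_1dz_2-z_1'dz_2'=dF_0+F_1d\Lambda+F_2dZ$, with the $F_i$ analytic and even in $z$. Replacing $(\ell,\varphi)$ by $(\ell-F_1,\varphi-F_2)$ makes the whole change of variables symplectic.

Finally, (12) gives
$$\partial_Z\mathcal K=6\Lambda^3h,\qquad\partial_J\mathcal K=6\Lambda^3\sqrt{10-6h^2}\qquad\text{at }J=0.$$
These functions are linearly independent. ∎

## 5. Applying the KAM theorem

Let $\alpha\to0$, with $0<\mu\le A_n^{-6}$ and $G$ tending to a value $G_0$ in its allowed range. Apply Lemma 6 to the variables of index $1$ only. This preserves $\Lambda_1$ and its flow, and hence the operation $\langle\cdot\rangle$. We have $d=3n-2$ actions:
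$$\Lambda_1,\dots,\Lambda_n;\qquad Z_1,\ J;\qquad S_j,\ D_j\quad(2\le j<n).$$
An action of index $j$ has weight $\sqrt{A_j}$, where $J$ has index $1$. The *secular angles of index $j$* are $\varphi_j,\psi_j$ for $j\ge2$, and the angles conjugate to $Z_1,J$ for $j=1$.

We use two kinds of chart.

* A *generic chart* surrounds a torus with all $D_j>0$, as in Lemma 6(a). It has only rotators.
* A *planar chart* surrounds a torus with $D=0$. Its oscillator actions are $J,D_2,\dots,D_{n-1}$.

In either case choose $P,R,s,\rho_*$ small and independent of $\alpha$. By analyticity, the preceding estimates and the bound $f=O(1)$ then hold on $U(P,2s,2\rho_*)$. We divide the Hamiltonian by $\mu$, which only rescales time.

### Averaging over the mean anomalies

The frequencies of $H_K/\mu$ have sizes $\mu^{-1}A_j^{-3/2}$, and their consecutive ratios are $O(\alpha^{3/2})$. Every harmonic of $f-\langle f\rangle$ contains a mean anomaly. For $|k|\le K=\log^2\alpha$, the innermost such anomaly dominates the divisor, so
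$$|k\cdot\omega|\ge c\mu^{-1}A_n^{-3/2}\ge cA_n^{9/2}.$$
Lemma 2 gives a symplectic map $\phi_*=\mathrm{id}+O(A_n^{-4})$ on $U_*$ such that
$$(H_K/\mu+f)\circ\phi_*=H_K/\mu+\langle f\rangle+O(A_n^{-4}).\tag{13}$$

### The hierarchy

Put $H_0=H_K/\mu-\sum_{i<j}m_im_j/a_j$. Its block consists of the $\Lambda_j$, with scales $\mu^{-1}A_j^{-3/2}\ge1$. The corresponding $w_j$ tend to $m_j^3m_0^2\Lambda_j^{-3}$, so (H1) holds.

Split the rest of (13) as follows, where $2\le j<n$.

| Term | Size $E_l$ | Block $B_l$ | Generators of $\mathcal L_l$ |
|---|---|---|---|
| $H_1=q_1Q_1^\circ$ | $q_1=\alpha^3$ | $Z_1,J,S_2$ | none |
| $H_2=V_1-H_1$ | $\alpha^{7/2}$ | empty | secular angles of index $1$ |
| $H_{2j-1}=Q_j$ | $q_j$ | $D_j,S_{j+1}$ | secular angles of index $<j$, and $\varphi_j-\psi_j$ |
| $H_{2j}=V_j-Q_j$ | $q_j/A_j$ | empty | secular angles of index $\le j$ |

The parameter $S_n=G$ is omitted from the blocks. Add the remainder in (13) to the last term $H_{2n-2}$, and enlarge the last lattice to $\mathbb Z^d$. This is allowed because $A_n^{-4}\le E_{2n-2}$.

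Condition (H2) follows from nesting, from (9), and from the estimate $Q_1/q_1-Q_1^\circ=O(\beta_1+\mu)=O(\sqrt\alpha)$.

The scales in $B_{2j-1}$ are $q_j/\sqrt{A_j}$ for $D_j$ (for $Z_1,J$ when $j=1$), and $q_j/\sqrt{A_{j+1}}$ for $S_{j+1}$. The spacing gives
$$
\frac{q_j}{\sqrt{A_j}}\gg E_{2j}\quad(j<n),\qquad
\min\Big\{E_{2j},\frac{q_j}{\sqrt{A_{j+1}}}\Big\}\ge A_{j+1}^{-7/2}\gg A_{j+1}^{-4}\ge q_{j+1}\quad(j<n-1).
$$
So the sizes $E_l$ strictly decrease, and every scale in a block is $\gg$ the size of every later term.

Every nonzero element of $\mathcal L_l$ contains an angle from a block preceding $B_l$. Indeed, the only generator involving an angle of its own block is $\varphi_j-\psi_j$, and $\varphi_j$ is conjugate to $S_j\in B_{2j-3}$. This proves (H3).

### Nondegeneracy

By Cauchy's estimate, $w$ converges with all derivatives to an analytic map $w^\circ$, whose components are listed below. Multiply all actions of index $j$ by $t_j$, for $j<n$, and put $t_n=1$. By (10), the components are multiplied by the following factors.

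| Component of $w^\circ$ | Range | Factor |
|---|---|---|
| $m_j^3m_0^2\Lambda_j^{-3}$ | $1\le j\le n$ | $t_j^{-3}$ |
| $\partial_{Z_1}Q_1^\circ$ and $\partial_JQ_1^\circ$ | | $t_1^3t_2^{-6}$ |
| $\partial_{D_j}[Q_j^\circ]$ | $2\le j\le n-1$ | $t_j^3t_{j+1}^{-6}$ |
| $\partial_{S_{j+1}}[Q_j^\circ]=-3[Q_j^\circ]/S_{j+1}$ | $1\le j\le n-2$ | $t_j^4t_{j+1}^{-7}$ |

These monomials are all distinct, except that the two components in the second row share one. A linear relation among the components therefore splits into one relation for each monomial.

The two components in the second row are independent by Lemma 6. None of the others vanishes on an open set, by (11) and Lemma 6. Hence the components of $w^\circ$ are linearly independent.

In a planar chart the same argument works on $D=0$. The scalings preserve this set. On it $Z_j=S_j$, so neither (11) nor its $D_j$-derivative vanishes, and $\mathcal K=\Lambda^4(3h^2-5)\neq0$. Lemma 6(b) handles the second row.

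Thus Theorem 3 and Lemma 4 apply in every chart, after decreasing $R$ and $\rho_*$ if necessary.

## 6. Proof of Theorem 1

Since $G$ ranges over a compact set, it suffices to work along a sequence with $\alpha\to0$ and $G\to G_0$. Given $\nu>0$, we must eventually find a family that satisfies part 2 and has both densities at least $1-\nu$.

In the coordinates of Section 3, Liouville measure is a constant multiple of Lebesgue measure. Up to a null set, $\mathcal F$ is given by (1), the inequalities $0<\Gamma_j<\Lambda_j$, and the triangle inequalities $0\le D_j<2S_j$, $\beta_jD_j<2\Gamma_{j+1}$. It is uniformly bounded. By (8), its indicator function converges almost everywhere to that of
$$
\mathcal F^\circ=\{\Lambda_j^-<\Lambda_j<\Lambda_j^+,\quad0<S_j<\Lambda_j,\quad0\le D_j<2S_j,\quad Z_j>(1-\varepsilon)\Lambda_j\},
$$
where $S_n=Z_n=G_0$. This set has positive measure. Each of its compact subsets has a neighbourhood that eventually lies in $\mathcal F$. The same statements hold for the planar parts.

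The charts can be chosen so that their compact sets $\mathcal V=\{I\in P\}$ lie in $\mathcal F^\circ$, because $\Lambda_1$ and $Z_1$ are constant on the tori of Lemma 6. Choose finitely many generic charts whose sets $\mathcal V$ cover all but a fraction $\nu/2$ of $\mathcal F^\circ$. Choose finitely many planar charts that do the same for its planar part.

In each chart put $\Psi=\phi_*\circ\Phi$. The map $\Psi-\mathrm{id}$ has supremum norm and Lipschitz constant $o(1)$ on $Y$. Our family consists of the tori $\Psi(T_\xi)$ for which $\xi\in\Xi$ and no oscillator action vanishes. By Theorem 3, they are Kolmogorov tori of dimension $3n-2$. They lie in $\mathcal F$ for small $\alpha$.

**Part 1.** In a generic chart, Lemma 4 gives $\operatorname{meas}(\mathcal V\setminus Y)=o(1)$. The map $\Psi$ is bi-Lipschitz with constants $1+o(1)$, so it changes measures by a factor $1+o(1)$. Its image lies in an $o(1)$-neighbourhood of $\mathcal V$. Hence $\operatorname{meas}(\mathcal V\setminus\Psi(Y))=o(1)$. Summing over the charts proves part 1.

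**Part 2.** In a planar chart, the reflection acts as an element of $\mathbb T^d$. It preserves $f$ and $\langle f\rangle$, so it commutes with $\phi_*$ and preserves every $H_l$. It therefore commutes with $\Psi$. Its fixed points are the planar configurations, and $\Psi$ is injective. So $\Psi(z)$ is planar exactly when $z$ is planar.

In particular, if $(\xi',0)\in\Xi$, then $\Psi(T_{(\xi',0)})$ is an analytic invariant isotropic torus of dimension $2n-1$ in the reduced planar phase space. It is thus Lagrangian there. Its frequencies are the rotator components of $\omega^*$, which form a Diophantine vector. So it is a Kolmogorov torus of the planar problem.

Now fix $\alpha,\mu,G$ and take a sequence of tori in our family whose inclinations tend to zero. In the generic charts $D_1$, and hence $\iota_1$, is bounded away from zero. A subsequence therefore comes from a single planar chart. Since $\Xi$ is compact, we may assume that its labels converge to some $\xi\in\Xi$. By continuity of $\Psi$, the tori converge to $\Psi(T_\xi)$. This limit is planar, so $\xi=(\xi',0)$, which proves part 2.

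**Part 3.** In a planar chart, choose vectors $\xi''_m\to0$ with positive entries. By Lemma 4 and Fatou's lemma, all $\xi'\in P'$ outside a set of measure $o(1)$ satisfy $(\xi',\xi''_m)\in\Xi$ for infinitely many $m$. For each such $\xi'$ we have $(\xi',0)\in\Xi$, and $\Psi(T_{(\xi',0)})$ is a limit of tori of our family. The measure argument of part 1, applied to the restriction of $\Psi$ to the planar configurations, proves part 3. ∎
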